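\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lax}{\mathbb{L}\mathsf{ax}}
\newcommand{\CartLax}{\mathbb{C}\mathsf{artLax}}
\newcommand{\Span}{\mathbb{S}\mathsf{pan}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\ps}{\mathrm{ps}}
\newcommand{\To}{\Rightarrow}
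\newcommand{\proto}{\mathrel{\ooalign{\hfil$\mapstochar\mkern5mu$\hfil\cr$\to$\cr}}}

\title{Ladders and lax transformations:\\
A short construction of the virtual equipment\\ of models of a double theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lambert and Patterson proved that the models of a cartesian double theory form a
unital virtual double category, for lax, oplax, pseudo, or strict maps, and a
virtual equipment for pseudo or strict maps. We give a short and complete proof.
It rests on one observation: the five axioms of a multimodulation together say
that it sends rows of commutative squares to commutative squares, provided that
the sides of a square are read as in the Grothendieck construction.
Multimodulations of all arities are then closed under composition with no further
calculation, and restrictions have their universal property because they reflect
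squares. The construction applies to lax functors into any virtual double
category.
\end{abstract}

\tableofcontents

\section{Introduction}

B\'enabou's description of a category as a lax functor into spans \cite{benabou}
has grown into a form of functorial semantics. In the framework of Lambert and
Patterson \cite{LP}, a doctrine is specified by a \emph{cartesian double theory},
that is, a small, strict double category with finite products, and its models are
the product-preserving lax functors out of it. Monoidal categories and
multicategories arise in this way. Lax monoidal functors appear as \emph{lax}
transformations between models, while profunctor-like structures appear as the
modules of Par\'e \cite{pare2011}, which go back to Cockett, Koslowski, Seely, and
Wood \cite{cksw}. The central result of the framework assembles all of this into a
single structure \cite[Theorems 10.3 and 10.9, Corollaries 10.6 and 10.10]{LP}.

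\begin{maintheorem}
Let $\D$ and $\E$ be double categories.
\begin{enumerate}[(i),noitemsep]
\item Lax functors $\D\to\E$, lax transformations, modules, and multimodulations
  form a unital virtual double category $\Lax_\ell(\D,\E)$. Taking oplax, pseudo,
  or strict transformations instead gives unital virtual double categories
  $\Lax_c(\D,\E)$, $\Lax_\ps(\D,\E)$, and $\Lax_s(\D,\E)$.
\item If $\E$ is an equipment, then the restriction $N(\alpha,\beta)$ of a module
  exists in $\Lax_\ell(\D,\E)$ when $\alpha$ is pseudo, and in $\Lax_c(\D,\E)$
  when $\beta$ is pseudo. Both $\Lax_\ps(\D,\E)$ and $\Lax_s(\D,\E)$ are virtual
  equipments.
\item If $\D$ and $\E$ are cartesian, the same statements hold for cartesian lax
  functors, cartesian transformations, and cartesian modules.
\end{enumerate}
\end{maintheorem}

The difficulty lies in the comparison cells of the lax transformations. They
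enter the naturality axiom of a multimodulation, and in a composite they must be
carried past every factor. The original proof does this by chains of pasting
diagrams, for one axiom of a composite transformation, for naturality of a binary
composite of binary multimodulations, and for one axiom of a restricted module.
The other axioms and arities are left to the reader. For strict transformations,
Arkor \cite{arkor} has since found a conceptual route: double categories are
exponentiable as virtual double categories, and $\Lax_s(\D,\E)$ is the virtual
double category of monads and modules in $\E^{\D}$. That description does not
include lax transformations. Thompson and Carlson, who characterize the
exponentiable virtual double categories, list the lax case as future work
\cite[\S1]{TC}.

Our proof turns the axioms into a preservation property. We define commutative
squares in a module, whose sides we call \emph{rungs}. A lax transformation acts
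on rungs by absorbing its comparison cells, and these actions compose as
functions. The \emph{ladder lemma} (Lemma~\ref{lem:ladder}) says that a family of
multicells is a multimodulation exactly when it sends each row of squares to a
square. Two trivial facts then do the work. First, maps that preserve a relation
are closed under substitution, which gives composition. Second, if a composite
preserves a relation and its last factor reflects it, then its first factor
preserves it, which gives the universal property of restrictions. The proof
occupies Sections~\ref{sec:ladders}--\ref{sec:models}. It uses no result of
\cite{LP}, and it needs neither exponentials nor the theory of monads and modules.
Section~\ref{sec:rep} is a supplement on the separate question of when modules
can be composed.

Several ingredients are borrowed. Ehresmann described natural transformations by
means of commutative squares \cite{ehresmann}, and the use of relation
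preservation in place of equations is familiar from Reynolds' parametricity
\cite{reynolds}. The action on rungs extends the classical functor between
Grothendieck constructions induced by a lax transformation. Reasoning with
elements in a virtual double category has been developed as an embedding by Myers
\cite{myers} and as a type theory by New and Licata \cite{newlicata}; we need only
its most elementary form. The formulas for composites, units, and restrictions are
those of \cite{LP}, and our argument for units is the usual one for bimodules
\cite[\S5]{CS}. What we add is the ladder lemma and the resulting proof.

\paragraph{Background}
We assume the definition of a virtual double category \cite[\S2]{CS}. A double
category is regarded as a virtual one whose multicells $(R_1,\dots,R_k)\to S$ are
the cells $R_1\odot\dots\odot R_k\to S$. A \define{unit} for an object $X$ is a
proarrow $\id_X$ with a globular nullary multicell $()\to\id_X$ through which any
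multicell factors uniquely, at any occurrence of $X$ in its source. A
\define{virtual equipment} has units and all restrictions \cite[\S7]{CS}.

\paragraph{Conventions}
The two arrows bounding a cell are its \emph{sides}. Arrows and transformations
are composed in applicative order, and proarrows in diagrammatic order with
$\odot$. Juxtaposition binds more tightly than the dot introduced below. In
Sections~\ref{sec:definitions}--\ref{sec:vdc}, $\E$ may be any virtual double
category. We take $\D$ to be strict, as every double theory is;
Remark~\ref{rem:pseudo} extends the theorems to pseudo $\D$.

\section{Lax functors and their morphisms}
\label{sec:definitions}

We begin with a notation in which the multicells of $\E$ behave as functions.

\begin{definition}[Element]
An \define{element} of an object $X$ of $\E$ is an arrow $a$ with codomain $X$. An
\define{element} $u\in R(a,b)$ of a proarrow $R$, \define{from} $a$ \define{to}
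$b$, is a multicell of any arity with target $R$ and sides $a,b$.
\end{definition}

By composition, a multicell $\phi:(R_1,\dots,R_k)\to S$ with sides $h,h'$ sends
elements $u_i\in R_i(a_{i-1},a_i)$ to an element
$\phi(u_1,\dots,u_k)\in S(ha_0,h'a_k)$. When $k=0$, it sends an element $a$ of an
object to an element $\phi_a\in S(ha,h'a)$. Three facts justify everything we do
with this notation.
\begin{itemize}[noitemsep]
\item Composite multicells act by substitution, by associativity in $\E$. Thus a
  well-typed expression that uses each of its variables $u_1,\dots,u_k$ once, in
  order, defines a multicell.
\item Parallel multicells with the same action are equal, since $\phi$ is its own
  value on identities.
\item A cell $R\to S$ with sides $h,h'$ is a restriction exactly when all the maps
  $R(a,b)\to S(ha,h'b)$ are bijections. This is the definition of a restriction.
\end{itemize}
The next three definitions are \cite[Definitions 2.1, 7.1, 9.1, and 10.1]{LP},
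with each axiom evaluated on elements. We write $\E_1$ for the category of
proarrows and unary cells.

\begin{definition}[Lax functor, module]
A \define{lax functor} $F:\D\to\E$ consists of functors $F_0:\D_0\to\E_0$ and
$F_1:\D_1\to\E_1$ that respect sources and targets, together with globular
multicells $(Fm,Fn)\to F(m\odot n)$ and $()\to F\id_x$. We write the actions of
$Ff$, $F\gamma$, and these two multicells as $fa$, $\gamma u$, $u\cdot v$, and
$1_a$, and we abbreviate $\id_f\,u$ to $fu$. The axioms are
\begin{gather}
(u\cdot v)\cdot w=u\cdot(v\cdot w),\qquad 1_a\cdot u=u=u\cdot 1_b,
  \tag{F1}\label{F1}\\
(\gamma\odot\delta)(u\cdot v)=\gamma u\cdot\delta v,\qquad f1_a=1_{fa}.
  \tag{F2}\label{F2}
\end{gather}
A \define{module} $M:F\proto G$ is a functor $M:\D_1\to\E_1$, sending
$m:x\proto y$ to a proarrow $Fx\proto Gy$ and a cell with sides $f,g$ to a cell
with sides $Ff,Gg$, together with globular actions $(Fm,Mn)\to M(m\odot n)$ and
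$(Mm,Gn)\to M(m\odot n)$. These are also written with a dot. They must satisfy
\eqref{F1} and \eqref{F2} whenever one factor lies in $M$, those to its left in
$F$, and those to its right in $G$. Each lax functor $F$ is a module
$\id_F:F\proto F$.
\end{definition}

An element of $Fm$ or $Mm$ has \define{degree} $m$. We regard the degree as part
of the element, and likewise the object $x$ as part of an element of $Fx$.

\begin{definition}[Lax transformation]
A \define{pretransformation} $\alpha:F\To H$ consists of arrows
$\alpha_x:Fx\to Hx$, cells $\alpha_m:Fm\to Hm$ with sides $\alpha_x,\alpha_y$ for
$m:x\proto y$, and nullary multicells $\alpha_f$ for $f:x\to y$, the
\define{comparisons}. Their actions are written $\alpha a$, $\alpha u$, and
$\alpha_{f,a}\in (H\id_y)(f\alpha a,\alpha fa)$, and they satisfy
\begin{equation}
\alpha(u\cdot v)=\alpha u\cdot\alpha v,\qquad
\alpha 1_a=1_{\alpha a}=\alpha_{1_x,a}. \tag{T1}\label{T1}
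\end{equation}
It is a \define{lax transformation} if, for all cells $\gamma:m\to n$ with sides
$f,g$ and all $u\in Fm(a,b)$, and for all composable arrows $f,f'$,
\begin{gather}
\alpha_{f,a}\cdot\alpha(\gamma u)=\gamma(\alpha u)\cdot\alpha_{g,b},
  \tag{T2}\label{T2}\\
\alpha_{f'f,a}=f'\alpha_{f,a}\cdot\alpha_{f',fa}. \tag{T3}\label{T3}
\end{gather}
It is \define{pseudo} if there are nullary multicells $\alpha_f^{-1}$ such that
$\alpha^{-1}_{f,a}$ is inverse to $\alpha_{f,a}$ under the dot. It is
\define{strict at} $f$ if $f\alpha a=\alpha fa$ and $\alpha_{f,a}=1_{\alpha fa}$
for all $a$, and \define{strict} if it is strict at every arrow.
\end{definition}

Reversing the proarrows of both $\D$ and $\E$ exchanges lax and \define{oplax}
transformations, so we need not treat the latter separately.

\begin{definition}[Multimodulation]
Take modules $M_i:F_{i-1}\proto F_i$ for $1\le i\le k$, a module $N:H\proto K$,
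and pretransformations $\alpha:F_0\To H$ and $\beta:F_k\To K$. A \define{family}
$\mu:(M_1,\dots,M_k)\to N$ with sides $\alpha,\beta$ assigns to each path
$(m_1,\dots,m_k)$ of proarrows from $x_0$ to $x_k$ a multicell
\[
(M_1m_1,\dots,M_km_k)\to N(m_1\odot\dots\odot m_k)
\]
with sides $\alpha_{x_0},\beta_{x_k}$. It is a \define{multimodulation} if it is
\define{equivariant},
\begin{equation}
\begin{aligned}
\mu(w\cdot u_1,\dots,u_k)&=\alpha w\cdot\mu(u_1,\dots,u_k) &&(k\ge1),\\
\mu(\dots,u_i\cdot w,u_{i+1},\dots)&=\mu(\dots,u_i,w\cdot u_{i+1},\dots)&&(0<i<k),\\
\mu(u_1,\dots,u_k\cdot w)&=\mu(u_1,\dots,u_k)\cdot\beta w &&(k\ge1),\\
\mu_a\cdot\beta w&=\alpha w\cdot\mu_b &&(k=0),
\end{aligned}
\tag{M1}\label{M1}
\end{equation}
and \define{natural}: for cells $\gamma_i:m_i\to n_i$ with sides $f_{i-1},f_i$ and
elements $u_i\in M_im_i(a_{i-1},a_i)$,
\begin{equation}
\alpha_{f_0,a_0}\cdot\mu(\gamma_1u_1,\dots,\gamma_ku_k)
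=(\gamma_1\odot\dots\odot\gamma_k)\,\mu(u_1,\dots,u_k)\cdot\beta_{f_k,a_k}.
\tag{M2}\label{M2}
\end{equation}
For $k=0$ this reads $\alpha_{f,a}\cdot\mu_{fa}=f\mu_a\cdot\beta_{f,a}$.
\end{definition}

\section{Ladders}
\label{sec:ladders}

The morphisms of a Grothendieck construction pair an arrow $f$ of the base with a
morphism out of $fa$. We use the same pairs, but allow the second entry to have
any degree.

\begin{definition}[Rung]
A \define{rung} of a lax functor $F$, from $a$ to $a'$, is a triple $p=(f,a,w)$,
where $f:x\to y$ is an arrow of $\D$, $a$ is an element of $Fx$, and $w$ is an
element of $F$, of any degree, from $fa$ to $a'$. A pretransformation
$\alpha:F\To H$ sends $p$ to the rung
\[
\alpha_*p\coloneqq(f,\ \alpha a,\ \alpha_{f,a}\cdot\alpha w)
\]
of $H$, from $\alpha a$ to $\alpha a'$.
\end{definition}

\begin{definition}[Square, ladder]
A \define{frame} in a module $M:F\proto G$ is a diagram
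\[
\begin{tikzcd}[sep=large]
a \ar[r,"u"] \ar[d,"p"'] \ar[dr,phantom,"\gamma"] & b \ar[d,"q"]\\
a' \ar[r,"v"'] & b'
\end{tikzcd}
\]
in which $p=(f,a,w)$ is a rung of $F$, $q=(g,b,w')$ is a rung of $G$, $u$ and $v$
are elements of $M$, and $\gamma$ is a cell of $\D$ with sides $f,g$ whose domain
is the degree of $u$. The frame is a \define{square} if
\[
\gamma u\cdot w'=w\cdot v.
\]
A \define{ladder} in $(M_1,\dots,M_k)$ is a row of squares, one in each $M_i$, in
which neighbors share a rung. A ladder of length zero is a single rung.
\end{definition}

A family $\mu$ with sides $\alpha,\beta$ sends any row of frames to a frame:
\[
\begin{tikzcd}[row sep=large]
a_0 \ar[r,"u_1"] \ar[d,"p_0"'] \ar[dr,phantom,"\gamma_1"]
  & a_1 \ar[r] \ar[d,"p_1"]
  & \cdots \ar[r,"u_k"] \ar[dr,phantom,"\gamma_k"] & a_k \ar[d,"p_k"]\\
a_0' \ar[r,"v_1"'] & a_1' \ar[r] & \cdots \ar[r,"v_k"'] & a_k'
\end{tikzcd}
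\quad\longmapsto\quad
\begin{tikzcd}[row sep=large,column sep=huge]
\alpha a_0 \ar[r,"{\mu(u_1,\dots,u_k)}"] \ar[d,"\alpha_*p_0"']
  \ar[dr,phantom,"\gamma"] & \beta a_k \ar[d,"\beta_*p_k"]\\
\alpha a_0' \ar[r,"{\mu(v_1,\dots,v_k)}"'] & \beta a_k'
\end{tikzcd}
\]
where $\gamma=\gamma_1\odot\dots\odot\gamma_k$. When $k=0$, the top and bottom are
$\mu_{a_0}$ and $\mu_{a_0'}$, and $\gamma$ is the identity cell on the arrow of
$p_0$.

\begin{lemma}[Ladder lemma]\label{lem:ladder}
A family is a multimodulation if and only if it sends every ladder to a square.
\end{lemma}

\begin{proof}
Write $p_i=(f_i,a_i,w_i)$. The condition is that the equations
$\gamma_iu_i\cdot w_i=w_{i-1}\cdot v_i$, for $1\le i\le k$, imply
\begin{equation}\label{eq:ladder}
\gamma\mu(u_1,\dots,u_k)\cdot\beta_{f_k,a_k}\cdot\beta w_k
=\alpha_{f_0,a_0}\cdot\alpha w_0\cdot\mu(v_1,\dots,v_k).
\end{equation}
Let $\mu$ be a multimodulation. By \eqref{M2}, the left side is
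$\alpha_{f_0,a_0}\cdot\mu(\gamma_1u_1,\dots,\gamma_ku_k)\cdot\beta w_k$. Now move
the rung from right to left, alternating \eqref{M1} with the equations of the
ladder:
\begin{align*}
\mu(\gamma_1u_1,\dots,\gamma_ku_k)\cdot\beta w_k
&=\mu(\gamma_1u_1,\dots,\gamma_ku_k\cdot w_k)
 =\mu(\gamma_1u_1,\dots,w_{k-1}\cdot v_k)\\
&=\dots=\mu(w_0\cdot v_1,v_2,\dots,v_k)
 =\alpha w_0\cdot\mu(v_1,\dots,v_k).
\end{align*}
For $k=0$, the equality of the two ends is the last line of \eqref{M1}. This
proves \eqref{eq:ladder}.

Conversely, taking every $w_i$ to be an identity and $v_i=\gamma_iu_i$ turns
\eqref{eq:ladder} into \eqref{M2}. For \eqref{M1}, take every $f_j$ and
$\gamma_j$ to be an identity, so that the comparisons vanish by \eqref{T1}, and
take every $w_j$ to be an identity except for one, $w_i=w$. For the squares to the
left and right of that rung, where present, take
\[
u_i\cdot w=1\cdot(u_i\cdot w)\qquad\text{and}\qquad
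(w\cdot u_{i+1})\cdot 1=w\cdot u_{i+1},
\]
and for the others take $u_j\cdot1=1\cdot u_j$. Then \eqref{eq:ladder} gives the
four lines of \eqref{M1} in the cases $0=i<k$, $0<i<k$, $0<i=k$, and $k=0$,
respectively.
\end{proof}

\section{Virtual double categories of lax functors}
\label{sec:vdc}

Pretransformations $\alpha:F\To G$ and $\beta:G\To H$ are composed by composing
their components and setting
\begin{equation}\label{eq:composite}
(\beta\alpha)_{f,a}\coloneqq\beta_{f,\alpha a}\cdot\beta(\alpha_{f,a}),\qquad
(1_F)_{f,a}\coloneqq1_{fa}.
\end{equation}
Families are composed by composing their components in $\E$.

\begin{theorem}[Virtual double category of lax functors]\label{thm:vdc}
With these operations, $\Lax_\ell(\D,\E)$, $\Lax_c(\D,\E)$, $\Lax_\ps(\D,\E)$, and
$\Lax_s(\D,\E)$ are virtual double categories in which the modules $\id_F$ are
units.
\end{theorem}

\begin{proof}
Axiom \eqref{T1} clearly passes to composites and identities, and it gives
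\begin{equation}\label{eq:star}
(\beta\alpha)_*=\beta_*\alpha_*,\qquad (1_F)_*=\mathrm{identity}.
\end{equation}
Since $\alpha_{f,a}$ can be read off from $\alpha_*(f,a,1_{fa})$, composition of
pretransformations is associative and unital. Composition of families is so
because composition in $\E$ is. Hence lax functors, pretransformations, modules,
and families form a virtual double category. We show that the remaining axioms
cut out a virtual double subcategory.

\emph{Multimodulations.} Consider a composite $\rho(\mu_1,\dots,\mu_r)$ of
multimodulations. A ladder in its source is a concatenation of ladders in the
sources of the $\mu_j$, possibly of length zero, and each $\mu_j$ sends its part
to a square. Neighboring $\mu_j$ share a side, so these squares form a ladder.
(When $r=0$, the composite is $\rho$ precomposed with some $\alpha$, and this
ladder is the rung $\alpha_*p_0$.) Then $\rho$ sends the new ladder to a square,
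which by \eqref{eq:star} is the image of the original ladder under the composite.
By Lemma~\ref{lem:ladder}, the composite is a multimodulation. Identity families
plainly preserve squares.

\emph{Transformations.} For a pretransformation $\alpha$, the cells $\alpha_m$
form a family $\id_\alpha:\id_F\to\id_G$ with both sides $\alpha$, and \eqref{T2}
says exactly that it is a multimodulation. As
$\id_{\beta\alpha}=\id_\beta\,\id_\alpha$, axiom \eqref{T2} passes to composites
by the previous paragraph. So does \eqref{T3}, using \eqref{T2} for $\beta$ at
$\id_{f'}$ in the middle step:
\begin{align*}
(\beta\alpha)_{f'f,a}
&=f'\beta_{f,\alpha a}\cdot\beta_{f',f\alpha a}\cdot\beta(f'\alpha_{f,a})
  \cdot\beta(\alpha_{f',fa})\\
&=f'\beta_{f,\alpha a}\cdot f'\beta(\alpha_{f,a})\cdot\beta_{f',\alpha fa}
  \cdot\beta(\alpha_{f',fa})
 =f'(\beta\alpha)_{f,a}\cdot(\beta\alpha)_{f',fa}.
\end{align*}
Identities satisfy both axioms. By \eqref{eq:composite}, being pseudo and being
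strict at a given arrow are also preserved by composition.

\emph{Units.} The elements $1_a$ form a multimodulation $()\to\id_F$, and the two
actions of any module are binary multimodulations, all with identity sides. In
these cases \eqref{M1} and \eqref{M2} are just \eqref{F1} and \eqref{F2}. Let
$\mu:(M_1,\dots,M_k)\to N$ be a multimodulation with sides $\alpha,\beta$, and let
$0\le i\le k$. Suppose that a multimodulation $\nu$, with $\id_{F_i}$ inserted
into the source, satisfies $\nu(\dots,u_i,1,u_{i+1},\dots)=\mu(u_1,\dots,u_k)$.
Writing $w$ as $w\cdot1$ or $1\cdot w$ and using \eqref{M1} forces
\[
\nu(\dots,u_i,w,u_{i+1},\dots)=
\begin{cases}
\mu(\dots,u_i\cdot w,u_{i+1},\dots) & i>0,\\
\mu(w\cdot u_1,u_2,\dots,u_k) & i=0<k,\\
\mu_a\cdot\beta w & k=0.
\end{cases}
\]
Conversely, each right side is a composite of $\mu$ with an action and, in the
last case, with $\id_\beta$. It is therefore a multimodulation, and it returns
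$\mu$ when $w=1$. So $\id_F$ is a unit.

The pseudo and strict versions contain all multimodulations with the allowed
boundaries, so they inherit the units. The oplax version is dual.
\end{proof}

\begin{theorem}[Virtual equipment of lax functors]\label{thm:veq}
Suppose that $\E$ has restrictions. Then a module $N:H\proto K$ has a restriction
in $\Lax_\ell(\D,\E)$ along any pseudo $\alpha:F\To H$ and lax $\beta:G\To K$.
Dually, it has one in $\Lax_c(\D,\E)$ along any oplax $\alpha$ and pseudo $\beta$.
Consequently $\Lax_\ps(\D,\E)$ and $\Lax_s(\D,\E)$ are virtual equipments.
\end{theorem}

\begin{proof}
For $m:x\proto y$, let $\res_m:Rm\to Nm$ be a restriction along $\alpha_x,\beta_y$.
Write its action as $u\mapsto\bar u$, a bijection
$Rm(a,b)\cong Nm(\alpha a,\beta b)$. There is just one way to define actions and
cells $R\gamma$ such that $\res$ satisfies \eqref{M1} and \eqref{M2}, namely
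\begin{equation}\label{eq:res}
\overline{w\cdot u}=\alpha w\cdot\bar u,\qquad
\overline{u\cdot w}=\bar u\cdot\beta w,\qquad
\alpha_{f,a}\cdot\overline{\gamma u}=\gamma\bar u\cdot\beta_{g,b},
\end{equation}
where $\gamma$ has sides $f,g$. The last equation determines $R\gamma$ because
$\alpha_f$ is invertible. From now on we omit the second subscript of a
comparison, which is fixed by its position.

\emph{$R$ is a module.} Axiom \eqref{F1} and preservation of identity cells are
immediate from \eqref{T1}. Let $\gamma'$ be a cell below $\gamma$ with sides
$f',g'$, and let $\delta$ be a cell to the right of $\gamma$ with sides $g,h$.
Using \eqref{eq:res} and \eqref{F2} for $N$, together with \eqref{T3} in the first
calculation and \eqref{T2} in the other two, we have
\begin{align*}
\alpha_{f'f}\cdot\overline{\gamma'(\gamma u)}
&=f'\alpha_f\cdot\gamma'\,\overline{\gamma u}\cdot\beta_{g'}
 =\gamma'(\gamma\bar u\cdot\beta_g)\cdot\beta_{g'}
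 =(\gamma'\gamma)\bar u\cdot\beta_{g'g},\\
\alpha_f\cdot\overline{\gamma w\cdot\delta u}
&=\gamma(\alpha w)\cdot\alpha_g\cdot\overline{\delta u}
 =\gamma(\alpha w)\cdot\delta\bar u\cdot\beta_h
 =(\gamma\odot\delta)\,\overline{w\cdot u}\cdot\beta_h,\\
\alpha_f\cdot\overline{\gamma u\cdot\delta w}
&=\gamma\bar u\cdot\beta_g\cdot\beta(\delta w)
 =\gamma\bar u\cdot\delta(\beta w)\cdot\beta_h
 =(\gamma\odot\delta)\,\overline{u\cdot w}\cdot\beta_h.
\end{align*}
These are the equations that define $(\gamma'\gamma)u$,
$(\gamma\odot\delta)(w\cdot u)$, and $(\gamma\odot\delta)(u\cdot w)$. So $R$ is a
functor and satisfies \eqref{F2}. By \eqref{eq:res}, $\res:R\to N$ is a
multimodulation with sides $\alpha,\beta$.

\emph{The universal property.} For any frame in $R$, \eqref{eq:res} gives
\[
\alpha_f\cdot\overline{\gamma u\cdot w'}=\gamma\bar u\cdot(\beta_g\cdot\beta w'),
\qquad
\alpha_f\cdot\overline{w\cdot v}=(\alpha_f\cdot\alpha w)\cdot\bar v.
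\]
The right sides agree exactly when the image of the frame is a square. Since
$\alpha_f$ is invertible and the bar is injective, $\res$ \emph{reflects} squares.
Now let $\mu$ be a multimodulation into $N$ with sides $\alpha\alpha',\beta\beta'$,
for any lax $\alpha',\beta'$. Factoring its components through the restrictions
gives a unique family $\nu$ into $R$, with sides $\alpha',\beta'$, such that
$\res\,\nu=\mu$. As $\mu$ sends ladders to squares and $\res$ reflects squares,
$\nu$ sends ladders to squares. It is a multimodulation by Lemma~\ref{lem:ladder}.

The pseudo and strict versions inherit the restrictions as they did the units.
\end{proof}

\begin{remark}[Pseudo domains]\label{rem:pseudo}
When $\D$ is pseudo, the definitions in Section~\ref{sec:definitions} are read
with its associators and unitors inserted, as in \cite{LP}. The strictification
$\D'$ of $\D$ \cite[\S7.5]{GP} does this bookkeeping. It has the same objects and
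arrows, its proarrows are the paths in $\D$, and its cells are the cells between
their composites. Each path $m$ has a globular isomorphism $\iota_m$ to the
one-term path on its composite, given by an identity cell of $\D$. A lax functor
or module on $\D$ amounts to one on $\D'$ that sends every $\iota_m$ to an
identity. Between such functors and modules, \eqref{T2} and \eqref{M2} at the
cells $\iota_m$ determine the components at paths from those at their composites.
Thus the structures over $\D$ form a full virtual double subcategory of those over
$\D'$. It contains the modules $\id_F$. It also contains the modules $R$ above, if
we choose one restriction for each niche in $\E$, since \eqref{eq:res} then gives
$R\iota_m=1$. So both theorems for $\D'$ imply the same for $\D$.
\end{remark}

\section{Virtual equipments of models}
\label{sec:models}

Now let $\D$ and $\E$ be cartesian double categories. For the moment we use only
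that their categories of arrows and of cells have finite products, preserved by
source and target.

\begin{definition}[Cartesian functor, module, transformation]
A lax functor $F$ is \define{cartesian} if $F_0$ and $F_1$ preserve finite
products. A module between cartesian lax functors is \define{cartesian} if its
functor $\D_1\to\E_1$ preserves finite products. A transformation is
\define{cartesian} if it is strict at all projections $\pi:x\times x'\to x$ and
$\pi':x\times x'\to x'$.
\end{definition}

\begin{corollary}[Virtual equipment of cartesian lax functors]\label{cor:cart}
Theorems~\ref{thm:vdc} and~\ref{thm:veq} remain true for the virtual double
categories $\CartLax_*(\D,\E)$, where $*\in\{\ell,c,\ps,s\}$, of cartesian lax
functors, cartesian transformations, cartesian modules, and all multimodulations
between them.
\end{corollary}

\begin{proof}
Strictness at an arrow is preserved by composition, and $\id_F$ is cartesian when
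$F$ is. It remains to show that the restriction $R$ of a cartesian module $N$
along cartesian $\alpha,\beta$ is cartesian.

Let $M:F\proto G$ be any module between cartesian lax functors. For a proarrow $e$
of $\E$, the map
\[
\E_1(e,M(m\times m'))\to\E_1(e,Mm)\times\E_1(e,Mm'),\qquad u\mapsto(\pi u,\pi'u),
\]
lies over a bijection between the possible sides, because $F_0$ and $G_0$ preserve
products. It is therefore bijective exactly when it is bijective on the fiber over
each pair of sides $(a,b)$. Strictness at projections reduces \eqref{eq:res} to
$\overline{\pi u}=\pi\bar u$ and $\overline{\pi'u}=\pi'\bar u$. So $\res$
identifies the map for $R$ over $(a,b)$ with the map for $N$ over
$(\alpha a,\beta b)$, which is bijective. Finally, if $I$ is the terminal proarrow
of $\D$, then the ends of $RI$ and $NI$ are terminal objects. Cells $e\to RI$ thus
correspond to cells $e\to NI$, of which there is exactly one.
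\end{proof}

This completes the proof of the Main Theorem. Taking the domain to be a theory, we
obtain:

\begin{corollary}[Virtual equipment of models]
The models of a cartesian double theory in a cartesian double category form a
unital virtual double category, for lax, oplax, pseudo, or strict maps. If the
semantics is an equipment and the maps are pseudo or strict, they form a virtual
equipment.
\end{corollary}

\section{Representability}
\label{sec:rep}

Alongside the Main Theorem, \cite[\S10]{LP} gives sufficient conditions for these
virtual double categories to be double categories. For span-valued lax functors on
a bicategory there are no comparisons to consider, and this is a theorem of Par\'e
\cite{pare2013}. The other case is that of a 2-category, which we treat here for
completeness.

A \define{composite} of two proarrows is a globular binary multicell through which
any multicell having them adjacent in its source factors uniquely. A virtual
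double category with units and such composites is a double category
\cite[Theorem 5.2]{CS}. A double category has \define{local coequalizers} if its
categories of globular cells have coequalizers, preserved by $\odot$ in each
variable. A lax functor is \define{unitary} if its unitors are identities. The
tensor product below is the standard one for bimodules \cite[\S11]{shulman}.

\begin{proposition}[Pointwise composites]\label{prop:rep}
Suppose that $\D$ has only identity proarrows. Modules $M:F\proto G$ and
$M':G\proto H$ have a composite in $\Lax_*(\D,\E)$ if either
\begin{enumerate}[(a),noitemsep]
\item $\E$ is a double category and $G$ is unitary, or
\item $\E$ is an equipment with local coequalizers.
\end{enumerate}
If $\D$, $\E$, and the given functors and modules are cartesian, then so is the
composite, provided in case (b) that $\times$ preserves local coequalizers in each
variable.
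\end{proposition}

\begin{proof}
Write $M_x=M\id_x$. Let $P_x$ be $M_x\odot M'_x$ in case (a), and the coequalizer
of the actions $M_x\odot G\id_x\odot M'_x\rightrightarrows M_x\odot M'_x$ in case
(b). Write $u\otimes u'$ for the action of the evident multicell
$(M_x,M'_x)\to P_x$. It is \emph{balanced}, meaning that
$(u\cdot w)\otimes u'=u\otimes(w\cdot u')$. Moreover, any multicell that is
balanced in adjacent arguments $M_x,M'_x$ factors uniquely through it. In case (a)
balance is automatic. In case (b) we restrict the target to make the multicell
globular and use that $\odot$ preserves the coequalizer. In particular, equations
can be checked on tensors.

For a cell $\gamma$ with sides $f,g$, put
\[
w\cdot(u\otimes u')=(w\cdot u)\otimes u',\qquad
(u\otimes u')\cdot w=u\otimes(u'\cdot w),\qquad
\gamma(u\otimes u')=\gamma u\otimes gu'.
\]
The right sides are balanced by \eqref{F1} and \eqref{F2}. For $\delta$ with sides
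$g,h$, we get
\[
(\gamma\odot\delta)(u\otimes u')=(\gamma u\cdot\delta1)\otimes hu'
=\gamma u\otimes(\delta1\cdot hu')=\gamma u\otimes\delta u'.
\]
With these formulas, each module axiom for $P$, evaluated on tensors, is an axiom
for $M$ or $M'$, and $\otimes$ is a multimodulation. A multimodulation $\mu$ with
$M,M'$ adjacent in its source is balanced by \eqref{M1}, so it factors through
$\otimes$ by a unique family. The axioms for that family, evaluated on tensors,
are instances of those for $\mu$.

In the cartesian case, $\odot$ preserves finite products, which settles (a). In
(b), it identifies the parallel pair at a product of objects with the product of
the parallel pairs. These pairs are reflexive, and a functor that preserves
reflexive coequalizers in each variable preserves them jointly. At the terminal
object, both terms of the pair are terminal, and hence so is the coequalizer.
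\end{proof}

Case (a) recovers the 2-categorical statements of
\cite[Proposition 10.4 and Corollary 10.7]{LP}. Case (b) applies, for instance, to
models in $\Span(\mathsf S)$ whenever $\mathsf S$ has finite limits and
pullback-stable coequalizers.

\begin{remark}[Scope of representability]
The closing clauses of \cite[Corollaries 10.8 and 10.11]{LP} go further in two
ways. They omit our proviso on $\times$, and we make no claim without it. They
also allow any theory with only identity \emph{arrows}, interpreted in any
cartesian equipment with local coequalizers. That assertion fails. Take the theory
with one object and one arrow whose category of proarrows is the Lawvere theory of
groups, with $\odot$ the product, and interpret it in $\Span(\mathsf{FinSet})$. A
cartesian module from the terminal model to itself is a finite group, since
\eqref{F2} forces the actions to insert neutral elements. By naturality at
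projections, a multimodulation $(M,M')\to N$ between such modules is a pair of
homomorphisms $M\to N\leftarrow M'$. A composite would thus be a coproduct of
finite groups. Two groups of order two have none, as it would surject onto every
finite dihedral group.
\end{remark}

\section{Conclusion}

Equivariance and naturality are two special cases of the statement that ladders go
to squares: equivariance is the case in which the cells of the theory are trivial,
and naturality is the case in which the elements on the rungs are. Once the two
are joined, the comparisons of a lax transformation travel inside the rungs and no
longer obstruct composition. Invertibility of the comparisons is needed only to
construct restrictions and to make them reflect squares. Unlike Arkor's
construction in the strict case, ours does not supply a universal property for
$\Lax_\ell(\D,\E)$, and it would be interesting to know whether the description by
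squares leads to one.

\end{document}
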